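\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Limit points of the pentagram map]{Algebraic and transcendental limit points of the pentagram map}
\author{Claude}
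\date{Autonomous unpublished manuscript}

\begin{abstract}
M. Glick proved that the limit point of a convex polygon under the pentagram map has degree at most three over the field generated by the vertices. We study this bound for arbitrary real or complex polygons whose iterates converge to a point. It holds whenever the traceless part of Glick's operator has nonzero square. It does not hold in general: we construct a closed complex polygon whose limit point is transcendental over the field of its vertices.
\end{abstract}

\maketitle

\section{Introduction}
An \emph{$n$-gon} in this paper is an $n$-periodic sequence $A=(A_j)$ of points of $\PP^2(\C)$ in which no three of any four consecutive points are collinear. The pentagram map $T$ replaces $A$ by the sequence
\begin{displaymath}
T(A)_j = \overleftrightarrow{A_jA_{j+2}} \cap \overleftrightarrow{A_{j+1}A_{j+3}}.
\end{displaymath}
We say that $A$ has an \emph{infinite orbit} if $T^k(A)$ is an $n$-gon for all $k\geq 0$, and that $A$ \emph{collapses} to $p$ if in addition $T^k(A)_j \to p$ for every $j$. Let $K_A$ be the field generated over $\Q$ by the ratios of homogeneous coordinates of the vertices. Adjoining the same ratios for $p$ gives a field $K_A(p)$.

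R. Schwartz \cite{S} proved that every convex real polygon collapses. M. Glick \cite[Theorem 1.1]{G} showed that in this case $[K_A(p):K_A]\leq 3$. His tool is the conserved operator
\begin{equation} \label{eqL}
L_A = nI - \sum_{j=1}^n \Pi_j,
\end{equation}
where $\Pi_j$ is the projection of $\C^3$ onto the line $A_j$ along the plane spanned by $A_{j-1}$ and $A_{j+1}$. The trace of $L_A$ is $2n$. For convex $A$ the operator maps the convex hull of every iterate into itself, so the limit point is an eigenvector.

Aboud and Izosimov \cite{AI} identified $L_A$ with an infinitesimal monodromy. The work closest to ours is that of Stiegler \cite{St}, who considers a wide class of polygonal dynamics in $\PP^d$, without convexity. He conjectures that almost every polygon collapses, obtains the collapse point of a closed polygon as a fixed point of the infinitesimal monodromy, and derives equations of degree $d+1$ for it. See also \cite{Z} for the relation between $L_A$ and the shape of the iterates.

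It is natural to expect that Glick's bound holds for every polygon that collapses. Being an eigenvector, however, determines a point only when the eigenspace is one-dimensional. We prove the bound for all Jordan types of $L_A$ but two, and we show that the unrestricted statement is false.

\begin{thm} \label{thmMain}
Let $A$ be a real or complex $n$-gon that collapses to a point $p$. If $(3L_A-2nI)^2 \neq 0$, then
\begin{displaymath}
[K_A(p):K_A] \leq 3.
\end{displaymath}
\end{thm}

\begin{thm} \label{thmTrans}
For some $n$ there is an $n$-gon $A$ in $\PP^2(\C)$ that collapses to a point $p$ for which $K_A(p)$ is transcendental over $K_A$.
\end{thm}

If $(3L_A-2nI)^2=0$, then $L_A$ has a single eigenspace, of dimension at least two. This never happens for a convex polygon \cite[Proposition 4.2]{G}, so Theorem \ref{thmMain} contains Glick's theorem. The bound $3$ is attained by the heptagon in \cite[Example 1.3]{G}, for which $L_A$ has an irreducible characteristic polynomial.

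To locate $p$ inside a large eigenspace we use more operators. In Section \ref{secMonodromy} we define a commutative algebra $R_A$ of $3\times 3$ matrices that contains $L_A$.

\begin{prop} \label{propEigen}
If $A$ collapses to $p$, then $p$ is an eigenvector of every element of $R_A$.
\end{prop}

For the element $L_A$ this is the fixed point statement of \cite{St}, and we claim no priority for that case. Our proof is independent, and the only convergence it uses is that of the orbit of $A$.

\begin{ex}
The self-intersecting pentagon $A$ with vertices $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$, $(3,2)$ has
\begin{displaymath}
L_A - 3I = \left[\begin{array}{ccc} -3 & 6 & -3 \\ -2 & 7 & -4 \\ -1 & 3 & -3 \end{array}\right],
\end{displaymath}
with eigenvalues $-2$ and $(3\pm\sqrt{33})/2$. This matrix carries $A$ to $T(A)$ up to relabeling \cite{G}. The only rational point on its repelling line is $(1,2/3)$, so $A$ collapses to the attracting fixed point
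\begin{displaymath}
p = \left(\frac{3+\sqrt{33}}{4}, \frac{7+\sqrt{33}}{4}\right) \approx (2.186, 3.186).
\end{displaymath}
This point is outside the convex hull of $A$.
\end{ex}

The proofs rest on the following facts. In the first two, $A$ is any polygon with an infinite orbit.
\begin{itemize}
\item (Proposition \ref{propIrred}) The spectral curve of $A$ is reduced and irreducible.
\item (Proposition \ref{propFrames}) There are bases of $\C^3$, consisting of lifts of vertices of arbitrarily late iterates, in which each element of $R_A$ has a bounded matrix.
\item (Proposition \ref{propPolygon}) Certain triple covers of $\PP^1$ give polygons that drift across an affine chart with an asymptotically constant velocity.
\item (Section \ref{secCover}) The velocity does not depend holomorphically on the cover.
\end{itemize}

The first fact lets us use the spectral curve, studied for generic polygons by Soloviev \cite{So} and Weinreich \cite{W}, however singular it is. The second replaces the invariance of the convex hull. Its proof adapts to vector bundles a covering argument used for lattices by McMullen \cite{M} and by Shapira and Weiss \cite{SW}. The third is a Baker--Akhiezer construction in the manner of \cite{So}, with the vertices obtained by differentiating in the spectral parameter as in Sym's formula for soliton surfaces. The limit point is the direction of the drift, and the fourth fact makes this direction transcendental.

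One case remains open. The polygon in Theorem \ref{thmTrans} comes from an existence argument over $\C$, which gives no explicit value of $n$. We do not know whether a \emph{real} polygon with $(3L_A-2nI)^2=0$ can violate the degree bound.

\section{Elementary properties of the monodromy} \label{secMonodromy}
In Sections \ref{secMonodromy}--\ref{secMain}, $A$ is an $n$-gon with an infinite orbit. We first recall the scaling symmetry \cite{OST}, in the language of difference operators used in \cite{I}. Choose lifts $u_{k,j} \in K_A^3$ of the points $T^k(A)_j$, periodic in $j$. Then
\begin{displaymath}
u_{k+1,j} = a u_{k,j} + c u_{k,j+2} = b u_{k,j+1} + d u_{k,j+3},
\end{displaymath}
where $a,b,c,d \in K_A$ depend on $k$ and $j$. All four are nonzero by the definition of an $n$-gon. Write these equations as $u_{k+1} = D_ku_k = D_k'u_k$, where $(D_ky)_j = ay_j + cy_{j+2}$ and $(D'_ky)_j = by_{j+1}+dy_{j+3}$.

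We claim that $D_{k+1}D'_k = D'_{k+1}D_k$. The $j$th entry of either operator applied to $y$ involves only $y_{j+1}$, $y_{j+3}$, $y_{j+5}$, and both send $u_k$ to $u_{k+2}$. The vectors $u_{k,j+1}$, $u_{k,j+3}$, $u_{k,j+5}$ are independent, since otherwise three consecutive vertices of $T^{k+1}(A)$ would be collinear. The claim follows.

Define $u_{0,j}(z) \in K_A[z^{\pm1}]^3$ by the recurrence $D_0u_0(z) = zD_0'u_0(z)$, starting from $u_{0,j}(z) = z^ju_{0,j}$ for $j=0,1,2$. By the claim we can define $u_k(z)$ inductively so that
\begin{equation} \label{eqLax}
u_{k+1}(z) = D_ku_k(z) = zD'_ku_k(z).
\end{equation}
Then $u_{k,j}(1)=u_{k,j}$ and $u_{k,j}(-z) = (-1)^ju_{k,j}(z)$. The \emph{monodromy} is the matrix $M \in GL_3(K_A[z^{\pm1}])$ with $u_{0,j+n}(z) = M(z)u_{0,j}(z)$ for all $j$. It satisfies $M(1)=I$ and $M(-z)=(-1)^nM(z)$.

\begin{prop}[Aboud--Izosimov \cite{AI}] \label{propAI}
$M'(1) = nI - 2L_A$.
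\end{prop}

\begin{proof}
Let $\Phi_j$ be the linear map sending $u_{0,i}$ to $u'_{0,i}(1)$ for $i=j,j+1,j+2$. Then $M'(1)=\Phi_n-\Phi_0$. The difference $\Phi_{j+1}-\Phi_j$ kills $u_{0,j+1}$ and $u_{0,j+2}$, and differentiating \eqref{eqLax} shows that it sends $u_{1,j}$ to $-u_{1,j}$. These three vectors form a basis, so $\Phi_{j+1}-\Phi_j = \Pi_{j+1}+\Pi_{j+2}-I$. Now sum over $j$ and use \eqref{eqL}.
\end{proof}

\begin{defin}
Let $R_A$ be the algebra of values $g(1)$, where $g \in \C(z)[M]$ has entries regular at $z=1$.
\end{defin}

Taking $g=(M-I)/(z-1)$ shows that $L_A\in R_A$. The substitution $z \mapsto -z$ preserves $\C(z)[M]$, so evaluating at $z=-1$ gives the same algebra.

Let $V=\C(z)^3$, with completions $V_0=\C((z))^3$ and $V_\infty=\C((1/z))^3$. Orders of vanishing in these spaces are taken in $z$ and in $1/z$ respectively.

\begin{prop} \label{propLocal}
For $s=0,\infty$ there are linear coordinates $(\xi_s,\eta_s)$ on $V_s$, where $\xi_s$ has one component and $\eta_s$ has two, with the following properties.
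\begin{enumerate}
\item On $u_{k,j}(z)$ we have $\ord\xi_0 \geq -j-2k$, $\ord\eta_0\geq k$, $\ord\xi_\infty\geq j$, and $\ord\eta_\infty\geq0$.
\item The determinant of the coordinates of $u_{0,0}(z),u_{0,1}(z),u_{0,2}(z)$ has order $-2$ at $0$ and order $0$ at $\infty$.
\item $M$ is block diagonal. The first block is $z^{-n}$ times a unit, and the second is invertible over the ring of power series.
\end{enumerate}
\end{prop}

\begin{proof}
Evaluation on the $u_{0,j}(z)$ identifies linear forms on $V_0$ with scalar solutions of $D_0y=zD_0'y$. The operator $D_0$ is surjective on $\C^{\Z}$, so we can solve order by order in $z$. This gives two solutions in $\C[[z]]^{\Z}$ with $(y_0,y_1)$ congruent to $(1,0)$ and $(0,1)$ modulo $z$, which we take as $\eta_0$. The substitution $y_j=z^{-j}\hat y_j$ turns the equation into
\begin{displaymath}
c\hat y_{j+2}-d\hat y_{j+3} = z^2(b\hat y_{j+1}-a\hat y_j).
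\end{displaymath}
Solving this order by order gives a solution $\xi_0$ in which every $\hat y_j$ is a unit. At $\infty$ we solve the same two equations in powers of $1/z$, prescribing $(y_1,y_2)$ in place of $(y_0,y_1)$. This proves (2), and (1) for $k=0$. The rest of (1) follows from \eqref{eqLax}, using $zD_k'$ for $\eta_0$ and $D_k$ otherwise.

The power series combinations of the components of $\eta_s$ are exactly the solutions whose terms are all power series. The multiples of $\xi_s$ are exactly the solutions with $\ord y_j\to+\infty$, as $j\to-\infty$ if $s=0$ and as $j \to +\infty$ if $s=\infty$. Both descriptions are invariant under $j\mapsto j\pm n$, which gives (3).
\end{proof}

Write $V_s=X_s\oplus Y_s$, where $X_s$ is the line $\eta_s=0$ and $Y_s$ is the plane $\xi_s=0$. Call a vector bundle $E$ on $\PP^1$ with generic fiber $V$ \emph{admissible} if $M$ maps it into itself over $\C^*$ and, for $s=0,\infty$, its completed stalk is the sum of a lattice in $X_s$ and an $M$-stable lattice in $Y_s$. For integers $\alpha,\beta$, let $E(\alpha,\beta)$ be obtained by multiplying the lattice in $X_0$ by $z^{-\alpha}$ and the lattice in $X_\infty$ by $z^{\beta}$. Put
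\begin{displaymath}
E_{k,j} = E(j+3k,-j)\otimes\cO(-k\cdot\infty).
\end{displaymath}
This bundle has the same degree as $E$, and $(E_{k,0})_{l,j}=E_{k+l,j}$.

Let $F$ be the admissible bundle that equals $\C[z^{\pm1}]^3$ over $\C^*$ and is given at $s=0,\infty$ by $\ord\xi_s\geq0$, $\ord\eta_s\geq0$. Parts (2) and (1) of Proposition \ref{propLocal} say that
\begin{equation} \label{eqF}
\deg F=-2, \qquad z^{-k}u_{k,j}(z)\in H^0(F_{k,j}).
\end{equation}

\section{Stability along the orbit}
Let $E$ be admissible and let $\alpha,\beta$ be real. At each $s\in\PP^1$ choose a basis of the completed stalk of $E$. For $s=0,\infty$ take the first vector in $X_s$ and the others in $Y_s$. For nonzero $\omega\in\Lambda^rV$, let $\nu_s(\omega)$ be the least order of its coordinates in the induced basis, after the orders of the coordinates involving the first vector have been increased by $\alpha$ if $s=0$ and by $\beta$ if $s=\infty$. If $W\subseteq V$ has dimension $r$ and $\omega$ spans $\Lambda^rW$, define the \emph{excess}
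\begin{displaymath}
e_W(\alpha,\beta)=\sum_{s\in\PP^1}\nu_s(\omega)-\frac r3(\deg E+\alpha+\beta).
\end{displaymath}
It does not depend on $\omega$, it is $1$-Lipschitz for the norm $|\alpha|+|\beta|$, and it vanishes for $W=0$ and $W=V$. Moreover
\begin{equation} \label{eqSuper}
e_{W+W'}+e_{W\cap W'}\geq e_W+e_{W'}.
\end{equation}
When $W\cap W'=0$ this follows from $\nu_s(\omega\wedge\omega')\geq\nu_s(\omega)+\nu_s(\omega')$. For two distinct planes it follows from the same inequality for the cross product $\Lambda^2V\times\Lambda^2V\to V\otimes\Lambda^3V$. The remaining cases are trivial. Finally, if the line $W$ is spanned by a section of $E_{k,j}$, then
\begin{equation} \label{eqSection}
e_W(j+3k,-j)\geq-\tfrac13\deg E.
\end{equation}

\begin{prop} \label{propIrred}
The characteristic polynomial of $M$ is irreducible over $\C(z)$.
\end{prop}

\begin{proof}
The eigenvalue of $M$ on $X_0$ is simple by Proposition \ref{propLocal}. Let $f$ be its minimal polynomial over $\C(z)$, of degree $r$. Then $W=\ker f(M)$ has dimension $r$ and its completion contains $X_0$. Taking $E=F$, we get
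\begin{displaymath}
e_W(3k,0)=e_W(0,0)+(3-r)k.
\end{displaymath}
The vectors $u_{k,0}(z),u_{k,1}(z),u_{k,2}(z)$ are independent, since they are independent at $z=1$. By \eqref{eqF}, \eqref{eqSection} and the Lipschitz bound, each spans a line of excess at least $-4$ at $(3k,0)$. Some $3-r$ of these lines complement $W$, so \eqref{eqSuper} gives $e_W(3k,0)\leq 8$ for all $k\geq 0$. Hence $r=3$.
\end{proof}

\begin{prop} \label{propVanish}
If $E$ is admissible of degree $-4$, then $H^0(E_{k,j})=0$ for some $k\geq0$ and $j\in\Z$.
\end{prop}

\begin{proof}
Let $W$ range over the lines and planes of $V$. We first show that each set $\{e_W>0\}\subseteq\R^2$ has diameter at most $6n$.

On $V$ and on $\Lambda^2V$, the map $M$ lowers $\nu_0$ by at most $n$ and lowers no other $\nu_s$. So $e_{MW}\geq e_W-n$. If $W$ is a line, then $V=W\oplus MW\oplus M^2W$ by Proposition \ref{propIrred}, and \eqref{eqSuper} gives $e_W\leq n$. If $W$ is a plane, then $W\cap MW$ is a line, so $2e_W-n\leq e_{W\cap MW}\leq n$ and again $e_W\leq n$.

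Let $s=0$ or $\infty$. The subspace $V\cap Y_s$ is $M$-invariant, as is the smallest subspace of $V$ whose completion contains $X_s$. By irreducibility they are $0$ and $V$. Therefore $\omega$ has a nonzero coordinate that involves the first basis vector and a nonzero coordinate that does not. It follows that $e_W$ is the sum of a concave function of $\alpha$ and a concave function of $\beta$, each having exactly the two slopes $1-r/3$ and $-r/3$. Its maximum is at most $n$, so it is positive only within distance $3n$ of the maximum point.

Suppose now that $H^0(E_{k,j})\neq0$ for all $k\geq0$ and all $j$. Let $\alpha,\beta\geq0$. Round both down, and then lower one of them by at most $2$ to make the sum divisible by $3$. We obtain a point $(j+3k,-j)$ with $k\geq0$, below $(\alpha,\beta)$ in both coordinates and at distance less than $4$ from it. By \eqref{eqSection} some line has excess at least $4/3$ there. The slopes of the excess of a line are at least $-1/3$, so this line has positive excess at $(\alpha,\beta)$.

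Thus the continuous function $e=\sup_We_W$ is positive on the quadrant, and the open sets $\{e_W>e/2\}$ cover the quadrant. By \eqref{eqSuper}, the sets belonging to two distinct lines are disjoint, and so are those belonging to two distinct planes. So no point lies in three of the sets. Within the quadrant each set has diameter at most $6n$. This contradicts Lebesgue's covering theorem: if a square is covered by open sets none of which meets two opposite sides, then some point lies in three of them.
\end{proof}

\section{Proof of main theorem} \label{secMain}
The main step is the following statement, which assumes only that the orbit is infinite.

\begin{prop} \label{propFrames}
There exist an infinite set $\mathcal K$ of positive integers and three pairs $(l_i,j_i)$ with $l_i\geq0$ having the following property. For $k\in\mathcal K$ the three points $T^{k+l_i}(A)_{j_i}$ can be lifted to a basis of $\C^3$, in such a way that the matrix of each element of $R_A$ in this basis converges as $k\to\infty$ in $\mathcal K$.
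\end{prop}

\begin{proof}
By Proposition \ref{propIrred}, $\C(z)[M]$ is a cubic field extension of $\C(z)$. Let $\cA$ be the sheaf of algebras on $\PP^1$ formed by the elements of this field that preserve $F$ locally. Then $C=\operatorname{Spec}\cA$ is an integral projective curve of degree three over $\PP^1$, and $F$ is a torsion-free sheaf of rank one on $C$.

For $s=0,\infty$ the completed stalk of $\cA$ contains the projection onto $X_s$ along $Y_s$. Hence $X_s$ corresponds to a smooth point of $C$, and $E\mapsto E_{k,j}$ is the tensor product with a line bundle $\mathcal L_{k,j}$ of degree zero on $C$. It also follows that every vector bundle with generic fiber $V$ that is an $\cA$-module is admissible. On the fibers of such a bundle at $z=\pm1$ the map $M$ is scalar, because $M(\pm 1)$ is scalar and $(M-M(\pm1))/(z\mp1)$ is a local section of $\cA$.

Choose $m$ such that $3m$ is at least the arithmetic genus of $C$, and let $F^+=F\otimes\cO(m\cdot\infty)$. By Riemann--Roch, $\mathcal L_{k,0}^{-1}\otimes z^*\cO(m)$ has a nonzero section. It gives an isomorphism of $F_{k,0}$ with an $\cA$-submodule $G^k\subseteq F^+$ of colength $3m$. Such submodules are parametrized by a Quot scheme $\mathcal Q$, which is projective \cite{Gr}. So $G^k$ converges to some $G\in\mathcal Q$ along a subsequence, and $\deg G=-2$. The universal submodule is flat over $\mathcal Q$, so it is a vector bundle on $\PP^1\times\mathcal Q$. Let $\mathcal V_\pm$ be its restrictions to $z=\pm1$.

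For $l\geq0$ and $j\in\Z$, the section $z^{-k-l}u_{k+l,j}(z)$ in \eqref{eqF} gives a nonzero element of
\begin{displaymath}
H^0(G^k_{l,j})\subseteq H^0(F^+_{l,j}).
\end{displaymath}
The space on the right does not depend on $k$. Rescale the element to have norm one, and call it $\sigma^k_{l,j}$. Along a diagonal subsequence $\mathcal K$, every $\sigma^k_{l,j}$ converges to a nonzero $\sigma_{l,j}$. The pairs $(G',\sigma)$ with $\sigma\in H^0(G'_{l,j})$ form a closed subscheme of $\mathcal Q\times H^0(F^+_{l,j})$, over which the twisted universal bundle has a tautological section. Therefore $\sigma_{l,j}\in H^0(G_{l,j})$, and the values $\sigma^k_{l,j}(\pm1)$ converge to $\sigma_{l,j}(\pm1)$ in $\mathcal V_\pm$.

We claim that for at least one sign the values $\sigma_{l,j}(\pm1)$ span the fiber of $G$. If not, choose in each of the two fibers a plane containing all the values, and let $E\subset G$ be the sheaf of sections taking values in these planes. Since $M$ is scalar on both fibers, $E$ is admissible. It has degree $-4$, and $\sigma_{l,j}\in H^0(E_{l,j})$ for all $l\geq0$ and all $j$. This contradicts Proposition \ref{propVanish}.

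Fix such a sign, and three values $\sigma_{l_i,j_i}(\pm1)$ that form a basis. For large $k\in\mathcal K$ the vectors $\sigma^k_{l_i,j_i}(\pm1)$ also form a basis. A section $g$ of $\cA$ near $\pm1$ acts continuously on $\mathcal V_\pm$, so its matrix in this basis converges. The isomorphism $G^k\cong F_{k,0}$ identifies the fiber with $\C^3$, the action of $g$ with $g(\pm1)$, and the basis vectors with multiples of the $u_{k+l_i,j_i}$. The matrices $g(\pm1)$ make up $R_A$.
\end{proof}

\begin{cor} \label{corAccum}
If $A$ has an infinite orbit, then some nonzero $R_A$-invariant subspace of $\C^3$ is spanned by subsequential limits of the sequences $(T^k(A)_j)_{k\geq0}$.
\end{cor}

\begin{proof}
Multiply each basis in Proposition \ref{propFrames} by a scalar so that its longest vector has norm one. This does not change the matrices. Along a subsequence the three vectors converge, and not all of the limits are zero. For $g\in R_A$, the equations expressing $g$ in the basis pass to the limit. So the span of the limits is invariant.
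\end{proof}

If $A$ collapses to $p$, then this subspace must be $p$. This proves Proposition \ref{propEigen}.

\begin{proof}[Proof of Theorem \ref{thmMain}]
Let $\mathcal P\subseteq\PP^2$ be the set of common eigenvectors of $R_A$. It contains $p$. It is stable under $\operatorname{Aut}(\C/K_A)$, because $M$ is defined over $K_A$. It suffices to prove $|\mathcal P|\leq3$, since then $p$ has at most three conjugates over $K_A$.

This is clear if all eigenspaces of $L_A$ are one-dimensional. Otherwise some $L_A-\lambda I$ has rank at most one. If its square were zero, then taking traces would give $\lambda=2n/3$, contrary to the hypothesis. So $L_A$ is diagonalizable, and its eigenspaces are a plane and a line. It remains to find an element of $R_A$ that is not scalar on the plane.

Put $t=z-1$ and $f=(M-I)/t$. By Proposition \ref{propAI} and Hensel's lemma, $\C[[t]][f]$ contains an idempotent $\pi$ of rank two that reduces at $t=0$ to the projection onto the plane. The eigenvalues of $f$ are distinct by Proposition \ref{propIrred}, so $f$ is not scalar on the image of $\pi$. Hence
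\begin{displaymath}
\pi f-\tfrac12\Tr(\pi f)\pi=t^rg
\end{displaymath}
for some $r$ and some power series matrix $g$ with nonzero constant term. Since $g=\pi g\pi$ and $\Tr g=0$, this constant term is not scalar on the plane. Finally, $g$ is a polynomial in $M$ with coefficients in $\C((t))$. Truncating the coefficients at a high order shows that its constant term lies in $R_A$.
\end{proof}

\section{Polygons from triple covers}
The rest of the paper proves Theorem \ref{thmTrans}, and is independent of Sections \ref{secMonodromy}--\ref{secMain}. A \emph{cover} will mean a connected compact Riemann surface $\Sigma$, of genus $g$, together with a function $x$ of degree three, a simple zero $P$ and a simple pole $P'$ of $x$, and three distinct points $Q_1,Q_2,Q_3$ at which $x=1$. Put $t=x-1$ and $Q=Q_1+Q_2+Q_3$.

For a real divisor $D$ of degree zero, let $h_D$ be the real function, unique up to a constant, that is harmonic off $D$ and equals $r\log|\zeta|+O(1)$ in a local coordinate $\zeta$ at each point of multiplicity $r$. Define
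\begin{displaymath}
U=h_{P-P'},\qquad H=h_{3P-x^{-1}(0)},
\end{displaymath}
and for $i=1,2$
\begin{displaymath}
G_i=H(Q_i)-H(Q_3),\qquad v_i=\partial_xH(Q_i)-\partial_xH(Q_3).
\end{displaymath}

\begin{prop} \label{propPolygon}
Suppose that a cover of positive genus satisfies the following conditions.
\begin{enumerate}
\item[(a)] There is a function $w$ with divisor $m(P-P')$, $m\geq3$, such that $w(Q_i)=1$ and $(dw/dx)(Q_i)$ is independent of $i$.
\item[(b)] $G_1=G_2=0$.
\item[(c)] The numbers $v_1,v_2$ are algebraically independent over the field $K$ generated by the finite branch values of $x$.
\end{enumerate}
Then some $2m$-gon $A$ collapses to $[v_1:v_2:0]$, and $v_1/v_2$ is transcendental over $K_A$.
\end{prop}

\begin{proof}
Write $x^{-1}(0)=P+P_1+P_2$ and $x^{-1}(\infty)=P'+P'_1+P'_2$. For $\gamma\in\Z^4$ put $|\gamma|=\sum\gamma_i$, and consider the divisor of degree $|\gamma|$
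\begin{displaymath}
D(\gamma)=\gamma_1P+\lceil\tfrac{\gamma_2}2\rceil P_1+\lfloor\tfrac{\gamma_2}2\rfloor P_2+\gamma_3P'+\lceil\tfrac{\gamma_4}2\rceil P'_1+\lfloor\tfrac{\gamma_4}2\rfloor P'_2.
\end{displaymath}
Choose $p_1,\ldots,p_g\in\Sigma$ and $c_1,c_2,c_3\in\C^*$. The assertions below hold for almost every choice. Put $N=p_1+\cdots+p_g-P$. Let $W_\gamma$ be the space of functions $\psi\in H^0(N+D(\gamma)+Q)$ whose expansions at the $Q_i$ have the form
\begin{displaymath}
\psi=c_i\left(\rho/t+\psi_i+O(t)\right)
\end{displaymath}
with a common $\rho$, and set $\ev\psi=(\psi_1-\psi_3,\psi_2-\psi_3,\rho)$.

Since $N$ is generic, $H^0(N+D(\gamma))=0$ for $|\gamma|\leq0$, and $H^0(N+D(\gamma)+Q)$ has dimension two for $|\gamma|=-1$. If $(c_1,c_2,c_3)$ avoids countably many planes, then $W_\gamma=0$ for $|\gamma|<0$. Raising one entry of $\gamma$ by one raises the dimension by at most one, so Riemann--Roch gives $\dim W_\gamma=|\gamma|+1$ for $|\gamma|\geq0$. If $\ev\psi=0$ then $\psi/t\in W_{\gamma-(0,0,1,2)}$. Hence $\ev$ is injective on $W_\gamma$ for $|\gamma|\leq2$.

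For $|\gamma|=0$ we therefore have a point $B(\gamma)=\ev W_\gamma$ of $\PP^2$, with $\rho\neq0$. Multiplication by $x$ or by $w$ does not change $\ev$, since each of these functions has value $1$ and the same derivative at the three $Q_i$. So $B(\gamma)$ depends only on $\gamma$ modulo $(1,2,-1,-2)$ and $(m,0,-m,0)$. Define
\begin{displaymath}
A_{k,j}=B(\gamma),\qquad\gamma=\gamma_{k,j}=(j+k,j-k,-j,-j).
\end{displaymath}
This is $2m$-periodic in $j$. Let $e_i$ be the standard basis of $\Z^4$, and put $\beta=\gamma+e_1$ and $\beta'=\gamma+e_1-e_2+e_4$. Then
\begin{align*}
A_{k,j}&=B(\beta-e_1), & A_{k,j+2}&=B(\beta-e_3), & A_{k+1,j}&=B(\beta-e_2),\\
A_{k,j+1}&=B(\beta'-e_1), & A_{k,j+3}&=B(\beta'-e_3), & A_{k+1,j}&=B(\beta'-e_4).
\end{align*}
The points in the first row lie on the line $\ev W_\beta$, and they are distinct because $W_{\beta-e_i}\cap W_{\beta-e_l}=W_{\beta-e_i-e_l}=0$. The same holds for the second row and $\ev W_{\beta'}$. The two lines are distinct, because $W_\beta$ and $W_{\beta'}$ lie in $W_{\gamma+e_1+e_4}$ and meet in the one-dimensional space $W_{\beta-e_2}$. It follows that each $(A_{k,j})_j$ is a $2m$-gon, and that it is the $k$th iterate of $A=(A_{0,j})_j$.

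Next fix $j$ and let $k\to\infty$. Put $N_0=(g-1)P$ and $D=N-N_0+D(\gamma_{k,j})$. The difference $D-\frac k2(3P-x^{-1}(0))$ takes only two values. Let $f$ be a multivalued meromorphic function with $|f|=\exp(-h_D)$. By (b),
\begin{equation} \label{eqDrift}
|f(Q_i)/f(Q_l)|=O(1),\qquad \partial_x\log f(Q_i)=-k\,\partial_xH(Q_i)+O(1).
\end{equation}
Let $\psi\in W_\gamma$ have $\rho=1$. Then $\psi/f$ is a section of $\cO(N_0+Q)$ twisted by the flat unitary bundle of class $[D]$. Let $S_l$ be the section of $\cO(N_0+Q_l)$, with the same twist, that has polar part $1/t$ at $Q_l$, and let $S_{il}$ be its constant term at $Q_i$. Here we use flat unitary local frames. Comparing polar parts gives $\psi=f\sum_lc_lS_l/f(Q_l)$, so
\begin{equation} \label{eqVertex}
\psi_i=\partial_x\log f(Q_i)+\sum_{l=1}^3\frac{c_lf(Q_i)}{c_if(Q_l)}S_{il}.
\end{equation}

The number $S=\max|S_{il}|$ depends only on $[D]\in\Pic^0(\Sigma)$. The sections $S_l$ are given by the Szeg\H{o} kernel \cite[Chapter II]{F}, so $S$ is locally $O(1/|\vartheta|)$, where $\vartheta$ is a local equation of a translate of the theta divisor. The theta divisor is log canonical \cite[Theorem 17.13]{K}, which means that $|\vartheta|^{-r}$ is locally integrable for $r<2$. Thus $S$ is integrable. By the invariance of Haar measure, for each $\delta>0$ the sets
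\begin{displaymath}
\{\xi\in\Pic^0(\Sigma):S(\xi+[D(\gamma_{k,j})])>\delta k\},\qquad k=1,2,\ldots
\end{displaymath}
have summable measures. By the Borel--Cantelli lemma, $S([D])=o(k)$ for almost every $N$. Now \eqref{eqDrift} and \eqref{eqVertex} give
\begin{displaymath}
A_{k,j}=[-kv_1+o(k):-kv_2+o(k):1]\longrightarrow[v_1:v_2:0].
\end{displaymath}

By the Riemann existence theorem the cover is defined over the algebraic closure of $K$. So $K_A$ is algebraic over the field $K'$ obtained from $K$ by adjoining the $x(p_i)$ and the $c_i$. For almost every choice these numbers are algebraically independent over $K(v_1,v_2)$, and then $v_1/v_2$ is transcendental over $K'$.
\end{proof}

\section{A transcendental limit point} \label{secCover}
It remains to find a cover that satisfies (a), (b) and (c). We start from a path of covers that satisfy (a), along which $G_1$ changes sign. We then attach small handles to obtain a cover with enough independent deformations.

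Let $J$ be the six-dimensional space of triples of real $1$-jets at $x=1$, modulo the diagonal. A real function $f$ defined near the $Q_i$ has a class $\jet f\in J$. Let $\cH$ be the six-dimensional real space of triples $(a_i,b_i)\in\R\times\C$ with sum zero. On any cover, an element $\phi\in\cH$ determines up to a constant a harmonic function, also written $\phi$, with singular part $a_i\log|t|+\operatorname{Re}(b_i/t)$ at $Q_i$ and no other singularities. For harmonic $f$, integration over small circles gives the perfect pairing
\begin{align*}
\langle\phi,\jet f\rangle&=\frac1{2\pi}\sum_i\oint_{Q_i}(f\,\partial_n\phi-\phi\,\partial_nf)\\
&=\sum_i\bigl(a_if(Q_i)-2\operatorname{Re}(b_i\,\partial_xf(Q_i))\bigr).
\end{align*}
Let $\cE$ be the space of meromorphic differentials with poles bounded by $2Q$ and with zero trace under $x$. It has dimension $g+4$.

\begin{defin}
Let $Z$ be a set of simple ramification points of a cover, not lying over $0$ or $\infty$. The cover is \emph{nondegenerate along $Z$} if there is no nonzero pair $(\eta,\phi)\in\cE\times(\cH\otimes\C)$ for which the quadratic differential $\eta\,\partial U+\partial\phi\,\partial H$ vanishes on $Z$.
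\end{defin}

\begin{prop} \label{propCover}
There is a cover of positive genus that is nondegenerate along some $Z$ and has $\jet U=0$ and $G_1=G_2=0$.
\end{prop}

We prove this in the next three subsections, and then deduce Theorem \ref{thmTrans}.

\subsection*{A path of covers}
For $\mu=1$ and $\mu=1-\sqrt3$, consider on the $\tau$-sphere the functions
\begin{displaymath}
q=\tau^3-\mu\tau^2+\mu\tau-1,\qquad x=\frac{\tau q'}{\tau q'-3q}=\frac{\tau(3\tau^2-2\mu\tau+\mu)}{\mu\tau^2-2\mu\tau+3}.
\end{displaymath}
Take $P=0$, $P'=\infty$ and $Q_3=1$. The points $Q_1,Q_2$ are the other roots of $q$, namely $\pm\ii$ in the first case and $e^{\pm5\pi\ii/6}$ in the second. Here $H=\log|\tau^2/q'|$, so
\begin{displaymath}
G_1=\log\frac{|1-Q_2|}{|Q_1-Q_2|}.
\end{displaymath}
This is negative for the first cover and positive for the second.

On both covers $w=\tau^{12}$ satisfies an equation
\begin{displaymath}
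w^3-r_1(x)w^2+r_2(x)w-x^{12}=0.
\end{displaymath}
The $r_i$ are real polynomials of degree at most $12$. The coefficient of $x^{12}$ in $r_1$ and the constant term of $r_2$ both equal $(\mu/3)^{12}>0$. Call the left sides $F_0$ and $F_1$. A direct calculation gives
\begin{displaymath}
d\log\frac x{\tau^3}=\frac{-6\mu(\tau-1)q}{\tau q'(\tau q'-3q)}\,d\tau.
\end{displaymath}
So $w=x^4(1+f_it^2+O(t^3))$ at $Q_i$, with $f_3=0$ and $f_2=\bar f_1\neq0$. The three branches have product $x^{12}$, so $f_1+f_2=0$. Equivalently, for $\theta=0,1$,
\begin{equation} \label{eqContact}
x^{-12}F_\theta\bigl(x,x^4(1+ft^2)\bigr)=t^6\bigl(f^3+\chi_\theta f+O(t)\bigr),\qquad\chi_\theta>0.
\end{equation}

Put $F_\theta=(1-\theta)F_0+\theta F_1$ for $0\leq\theta\leq1$. Then \eqref{eqContact} still holds, so near $x=1$ there are three holomorphic roots $x^4(1+f_it^2+O(t^3))$ with $(f_1,f_2,f_3)=(\ii,-\ii,0)\sqrt{\chi_\theta}$. The two coefficients named above stay positive. Hence exactly one root vanishes at $x=0$ and exactly one has a pole at $x=\infty$, both to order $12$, and there are no other zeros or poles. If $F_\theta$ were reducible, then $w$ would have no pole on some component and would be constant there. This is incompatible with its expansions at $x=1$.

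The normalization of $F_\theta=0$ is therefore a cover $\Sigma_\theta$. On it $U=\frac1{12}\log|w|$, so $\jet U=0$. Complex conjugation fixes $P$, $P'$, $Q_3$ and exchanges $Q_1$ with $Q_2$.

\subsection*{Sites for the handles}
Fix a small disc about $x=1$ over which every $\Sigma_\theta$ consists of three sheets, with $w$ taking distinct values on them for $t\neq0$. Given two sheets $i\neq j$, write $\Delta f$ for the value of a function $f$ on sheet $i$ minus its value on sheet $j$. We have $12\Delta U=\operatorname{Re}((f_i-f_j)t^2)+O(|t|^3)$. After shrinking the disc, $\Delta U$ is therefore nonzero, for all $\theta$, on the four sectors $|\cos(2\arg t)|<1/2$, and its sign alternates from one sector to the next. A \emph{site} is a point $x=c$ of these sectors together with a pair of sheets.

Let $R=(R_1,R_2)$ be a pair of polynomials in $x$ of degree at most $25$. There is a unique meromorphic differential $\eta_R$ on $\Sigma_\theta$ with
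\begin{equation} \label{eqTraces}
\Tr\eta_R=0,\qquad t^2\Tr(w^l\eta_R/dx)=R_l\quad(l=1,2).
\end{equation}

\begin{prop} \label{propSites}
Fix $\theta$.
\begin{enumerate}
\item For every nonzero $\phi\in\cH$ there is a site at which $\Delta U\,\Delta\phi<0$.
\item For every nonzero pair $(R,\phi)$ with $\phi\in\cH\otimes\C$ there is a site at which
\begin{equation} \label{eqTest}
\Delta(\eta_R/dx)+\partial_x\left(\frac{\Delta H\,\Delta\phi}{\Delta U}\right)\neq0.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(1) For some pair of sheets, $\Delta\phi=a\log|t|+\operatorname{Re}(b/t)+O(1)$ with $(a,b)\neq0$. If $b\neq0$, then for a suitable small $t$ in a sector, $\Delta\phi$ has opposite signs at $\pm t$ while $\Delta U$ has equal signs. If $b=0$, then $\Delta\phi$ has constant sign near $t=0$ while $\Delta U$ takes both signs.

(2) Suppose that the left side of \eqref{eqTest} vanishes at every site. After clearing denominators, the identity continues analytically to all pairs of sheets over all but finitely many $x$. Take a pair near $x=\infty$ that includes the sheet of $P'$, and use the coordinate $y=x^{-1/2}$. At $y=0$ the functions $\Delta H$ and $\Delta\phi$ are real analytic, while $\Delta U$ is $\pm2\log|y|$ plus a real analytic function. The quotient $\psi=\Delta H\Delta\phi/\Delta U$ tends to zero with $y$. It is harmonic for small $y\neq0$, because $\partial\psi=-\Delta\eta_R$. So it is harmonic at $y=0$ too. Then both $\psi$ and $\psi\log|y|$ are real analytic at $0$, which forces $\psi=0$.

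The monodromy of the cover is transitive on unordered pairs of sheets, so $\Delta H\Delta\phi=0$ for all pairs. Near $x=0$ we have $\Delta H\neq0$ for both pairs that include the sheet of $P$. Hence $\phi$ is the same on all three sheets. Its singular parts sum to zero, so $\phi=0$ in $\cH\otimes\C$. Now $\Delta\eta_R=0$ and $\Tr\eta_R=0$, so $R=0$.
\end{proof}

To attach a \emph{handle} of size $\epsilon>0$ at a site, remove the discs $|x-c|<r$ from sheets $i$ and $j$ and insert the annulus
\begin{displaymath}
\{\zeta\zeta'=\epsilon,\ |\zeta+\zeta'|<r\},\qquad x=c+\zeta+\zeta'.
\end{displaymath}
Here $r$ is small and fixed, $\zeta$ is close to $x-c$ on sheet $i$, and $\zeta'$ is close to $x-c$ on sheet $j$. The handle contains two simple ramification points, $\zeta=\zeta'=\pm\sqrt\epsilon$. Given finitely many sites $s$ over distinct points, let $\Sigma_{\theta,\epsilon}$ be the cover with handles of small sizes $\epsilon_s\geq0$, where size zero means no handle.

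\begin{prop} \label{propCont}
Normalize $U$, $H$ and $\phi$ on $\Sigma_{\theta,\epsilon}$ to vanish at a fixed point over the disc. They depend continuously on $(\theta,\epsilon)$, locally uniformly on the sheets over the disc away from the singularities, the sites and the ramification points. They are uniformly bounded on the handles.
\end{prop}

\begin{proof}
Take a convergent sequence of parameters, with limit cover $\Sigma$. There is a finite set $B\subset\Sigma$, not containing $P$, $P'$ or any $Q_i$, such that the complement of any neighborhood of $B$ embeds, compatibly with $x$, in all late covers of the sequence. Adding $\log|x/(x-x_0)|$ to $H$ for a generic $x_0$, we may assume that all singularities lie outside $B$.

Surround the singularities by small circles, and let $m$ be the maximum modulus of the function on these circles. By the maximum principle, the function is bounded by $m$ outside the circles, and its regular part is bounded by $m+O(1)$ inside. Suppose $m\to\infty$ along a subsequence. After dividing by $m$ we get in the limit a bounded harmonic function on $\Sigma\setminus B$. It extends to the connected surface $\Sigma$, so it is constant. But it vanishes at one point and has modulus one at another. Hence $m$ is bounded. Every limit of the functions then extends over $B$ and has the prescribed singularities, which determine it.
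\end{proof}

In particular, the inequalities in Proposition \ref{propSites} are open conditions on $\theta$, $R$, $\phi$ and the site. By compactness, one finite set of sites serves for both parts and for all $\theta$, $R$ and $\phi$. Perturbing the sites and adding their conjugates, we arrange that this set is closed under conjugation and that its sites lie over distinct points. We fix it from now on.

On a handle, any holomorphic differential has an expansion
\begin{equation} \label{eqLaurent}
\bigl(\kappa+a\zeta-a'\zeta'+O(|\zeta|^2+|\zeta'|^2)\bigr)\frac{d\zeta}\zeta,
\end{equation}
with uniform bounds if its ratio to $d\zeta/\zeta$ is uniformly bounded. Put $\delta=a-a'$. For $f=U$, $H$ or $\phi$, write $\kappa_f$ and $\delta_f$ for these coefficients of $\partial f$. The mean of $f$ on a circle $|\zeta|=\text{const}$ is $2\kappa_f\log|\zeta|$ plus a constant. Comparing the two ends of the handle and using Proposition \ref{propCont}, we get
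\begin{equation} \label{eqFlux}
2\kappa_f\log(1/\epsilon_s)\to\Delta f,\qquad\delta_f\to\partial_x\Delta f
\end{equation}
as all the sizes tend to zero, uniformly in $\theta$. The right sides are evaluated on $\Sigma_\theta$ at the site $s$.

\subsection*{Choosing the sizes}
\begin{proof}[Proof of Proposition \ref{propCover}]
Apply Green's formula on $\Sigma_\theta$, with small discs at the sites and at the $Q_i$ removed. For one function take $\phi$ of $\Sigma_\theta$, and for the other take the difference between $U$ of $\Sigma_{\theta,\epsilon}$ and $U$ of $\Sigma_\theta$. By \eqref{eqLaurent}, near the two circles at a site, $U$ of $\Sigma_{\theta,\epsilon}$ equals $\pm2\kappa_U\log|x-c|$ plus a function harmonic in the disc, up to an error $O(\epsilon_s)$ in $C^1$. Therefore, on $\Sigma_{\theta,\epsilon}$,
\begin{equation} \label{eqGreen}
\langle\phi,\jet U\rangle=\sum_s\bigl(2\kappa_U\,\Delta\phi+O(\epsilon_s)\bigr).
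\end{equation}

Define $e_s(\theta)\in J$ by $\langle\phi,e_s(\theta)\rangle=\Delta U\,\Delta\phi$, evaluated on $\Sigma_\theta$ at $s$. By Proposition \ref{propSites}(1), these vectors span $J$ and satisfy a linear relation with positive coefficients. The relation can be chosen continuously in $\theta$, first locally and then by a partition of unity. Conjugation acts on $J$ and permutes the $e_s(\theta)$. Let $J^+$ be its fixed subspace. Adding a continuous right inverse and averaging under conjugation, we obtain a small cube $I^+\subset J^+$ centered at $0$ and continuous positive weights $\sigma_s$ on $[0,1]\times I^+$, equal at conjugate sites, such that
\begin{displaymath}
\sum_s\sigma_s(\theta,y)\,e_s(\theta)=y.
\end{displaymath}

For large $\Lambda$ put $\epsilon_s=\exp(-\Lambda/\sigma_s(\theta,y))$. The cover $\Sigma_{\theta,\epsilon}$ is invariant under conjugation, so $G_1=G_2$ and $\jet U\in J^+$. By Proposition \ref{propCont}, \eqref{eqFlux} and \eqref{eqGreen}, the map
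\begin{displaymath}
[0,1]\times I^+\to\R\times J^+,\qquad(\theta,y)\mapsto(G_1,\Lambda\jet U)
\end{displaymath}
is continuous, and as $\Lambda\to\infty$ it converges uniformly to $(G_1(\Sigma_\theta),y)$. Since $G_1(\Sigma_0)<0<G_1(\Sigma_1)$, the Poincar\'e--Miranda theorem gives a zero for every large $\Lambda$.

We show that the resulting cover is nondegenerate along the set $Z$ of ramification points of the handles once $\Lambda$ is large. Otherwise there is a sequence $\Lambda\to\infty$, along which we may assume that $\theta$ converges, with nonzero pairs $(\eta,\phi)$ violating the definition. The functions $R_l=t^2\Tr(w^l\eta/dx)$, $l=1,2$, are holomorphic on $\C$ outside the discs $|x-c|<r$, and they are $O(|x|^{25})$ at infinity. Normalize each pair so that $\|\phi\|$ plus the maximum of $|R_1|+|R_2|$ on the part of $|x|\leq3$ outside these discs equals one.

Solving \eqref{eqTraces} shows that $\eta/dx$ is bounded on all three sheets over the circles $|x-c|=r$. By the maximum principle, the expansion \eqref{eqLaurent} of $\eta$ is uniformly bounded on each handle, and $\eta/dx$ is bounded on the remaining sheet. So along a subsequence $(R_1,R_2,\phi)$ converges to a nonzero limit, locally uniformly away from the points $c$.

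At the two ramification points of a handle, the factor in parentheses in \eqref{eqLaurent} is $\kappa\pm\delta\sqrt{\epsilon_s}+O(\epsilon_s)$. The sum and the difference of the two vanishing conditions give
\begin{align*}
\kappa_\eta\kappa_U+\kappa_\phi\kappa_H&=O(\epsilon_s),\\
\delta_\eta\kappa_U+\kappa_\eta\delta_U+\delta_\phi\kappa_H+\kappa_\phi\delta_H&=O(\sqrt{\epsilon_s}).
\end{align*}
By \eqref{eqFlux} and the first equation,
\begin{displaymath}
2\kappa_\eta\log(1/\epsilon_s)\to-\Delta H\,\Delta\phi/\Delta U.
\end{displaymath}
In particular $\kappa_\eta\to0$, so the limit of $\eta$ is holomorphic at the sites. The limits of the $R_l$ are thus polynomials of degree at most $25$, the limit of $\eta$ is $\eta_R$, and $\delta_\eta\to\Delta(\eta_R/dx)$. Multiplying the second equation by $2\log(1/\epsilon_s)$ and passing to the limit gives
\begin{displaymath}
\Delta(\eta_R/dx)\,\Delta U-\frac{\Delta H\,\Delta\phi}{\Delta U}\,\partial_x\Delta U+\partial_x(\Delta H\,\Delta\phi)=0.
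\end{displaymath}
So \eqref{eqTest} fails at every one of our sites, contrary to their choice.
\end{proof}

\subsection*{Deforming the cover}
\begin{proof}[Proof of Theorem \ref{thmTrans}]
Start from the cover in Proposition \ref{propCover}. Let the branch values $\lambda\in\C^Z$ of the points of $Z$ vary in a small ball, keeping the other branch values fixed. Choose a symplectic homology basis and paths from $Q_3$ to $Q_1$ and $Q_2$. For $a\in\R^g$, let $\Omega$ be the differential with $A$-periods $\ii a$ whose only poles are simple ones, of residue $1$ at $P$ and $-1$ at $P'$. Let $\Psi_a(\lambda)\in\C^{g+4}$ consist of the $B$-periods of $\Omega$ and the numbers
\begin{displaymath}
\int_{Q_3}^{Q_i}\Omega,\qquad\frac\Omega{dx}(Q_i)-\frac\Omega{dx}(Q_3)\qquad(i=1,2).
\end{displaymath}
The map $\Psi_a$ is holomorphic. On the initial cover, choose $a$ so that $\Omega=2\partial U$. Since $U$ is single-valued and $\jet U=0$, the $B$-periods and the two integrals are imaginary, and the last two entries are zero.

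We use Rauch's variational formulas (see \cite{KK}), in the following form. Let $y=\sqrt{x-\lambda_p}$ be the local coordinate at $p\in Z$, and differentiate in $\lambda_p$ with $x$ fixed. The derivative of $\Omega$ has zero $A$-periods, and its only singular term is $\frac12(\Omega/dy)(p)\,y^{-2}dy$. By the bilinear relations,
\begin{displaymath}
\partial_{\lambda_p}\Psi_{a,l}=\frac\Omega{dy}(p)\,\frac{\eta_l}{dy}(p).
\end{displaymath}
Up to nonzero constant factors, the $\eta_l$ are the normalized holomorphic differentials, and the normalized differentials with opposite singular parts $\pm dt/t$ or $\pm dt/t^2$ at $Q_i$ and $Q_3$. They form a basis of $\cE$. Likewise the derivative of $H$ is harmonic apart from the singular term $-\partial_yH(p)/(2y)$. By Green's formula, $\partial_{\lambda_p}\langle\phi,\jet H\rangle$ is a fixed nonzero multiple of $\partial_yH(p)\,\partial_y\phi(p)$.

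Nondegeneracy therefore says that the components of $d\Psi_a$, together with the $\partial$-derivatives of the six real coordinates of $\jet H$, are linearly independent. So near the initial point the level sets of $\Psi_a$ are complex manifolds. Taking complex conjugates, we see that on them
\begin{equation} \label{eqIndep}
\bar\partial G_1,\ \bar\partial G_2,\ \bar\partial v_1,\ \bar\partial v_2\quad\text{are linearly independent.}
\end{equation}
In particular $(\Psi_a,G_1,G_2)$ is a real submersion. We can thus perturb $a$ and $\lambda$ so that all periods of $\Omega$ and the two integrals lie in $2\pi\ii\Q$, while $G_1$, $G_2$ and the last two entries of $\Psi_a$ remain zero and \eqref{eqIndep} persists. Let $\mathcal B$ be a small piece of the level set of $\Psi_a$ through the new point. For a suitable $m$, every cover in $\mathcal B$ satisfies (a) with $w=\exp(m\int_{Q_3}\Omega)$. Condition (b) defines a nonempty real submanifold $\mathcal S\subset\mathcal B$ of codimension two.

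Suppose that (c) fails at every point of $\mathcal S$. Let $K_0$ be the countable field generated by the fixed branch values. By Baire's theorem there are a polynomial $\Phi\in K_0[\lambda,y_1,y_2]$ and a nonempty open subset of $\mathcal S$ on which $\Phi(\lambda,\cdot,\cdot)\neq0$ and $\Phi(\lambda,v_1,v_2)=0$. Choose such a $\Phi$ of least degree in $(y_1,y_2)$. At the points of this open set, the differential of the function $\Phi(\lambda,v_1,v_2)$ on $\mathcal B$ is a combination of $dG_1$ and $dG_2$. Taking $(0,1)$-parts gives
\begin{displaymath}
\Phi_{y_1}\bar\partial v_1+\Phi_{y_2}\bar\partial v_2\in\operatorname{span}(\bar\partial G_1,\bar\partial G_2).
\end{displaymath}
By \eqref{eqIndep}, both $\Phi_{y_1}$ and $\Phi_{y_2}$ vanish at $(\lambda,v_1,v_2)$. Since $\Phi(\lambda,\cdot,\cdot)$ is not constant, one of them is a nonzero polynomial in $(y_1,y_2)$ on a smaller open set. This contradicts the minimality of the degree.

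So some cover in $\mathcal S$ satisfies (a), (b) and (c), and Proposition \ref{propPolygon} gives the polygon.
\end{proof}

\end{document}
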